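\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\Const}{\mathsf{Const}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Sur}{\mathsf{Surprise}}
\newcommand{\Miss}{\mathsf{Miss}}
\newcommand{\pp}{\mathsf{pp}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
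\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zo}{\{0,1\}}

\title{No Ideal Order-Revealing Encryption from Generic Bilinear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An order-revealing encryption scheme lets anyone compare the messages inside two ciphertexts, and
it is \emph{ideal} if nothing else is revealed. We prove that ideal schemes for a superpolynomial
message space do not exist in the generic bilinear group model, or in generic multilinear groups of
any constant degree. The result holds in Shoup's model with labels of any length, in the presence
of a random oracle, and for schemes that err with probability up to $1/3$. Impossibility was
previously known for random oracles and for generic groups without a pairing. Quantitatively, a
scheme of size $s$ in groups of degree $\kappa$ is broken with $s^{O(\kappa)}$ queries once the
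message space and the group order exceed $s^{O(\kappa)}$. The same bound applies to two-input
functional encryption for every predicate that contains a large \textsc{Greater-Than} subproblem.
\end{abstract}

\section{Introduction}

In \emph{order-revealing encryption} (ORE), the holder of a secret key encrypts numbers from
$[N]=\{1,\dots,N\}$, and a public algorithm decides from two ciphertexts which number is smaller.
The best security one can ask for, called \emph{ideal} security, is that the ciphertexts reveal the
order of the messages and nothing more \cite{BCLO09,BLR15}. For polynomial $N$ this is achievable
with symmetric-key tools \cite{LW16}. For large $N$, the known constructions use obfuscation
\cite{GGG14} or multilinear maps whose degree grows with $\log N$ \cite{BLR15}. Zhandry and Zhang
\cite{ZZ18} partly explained this by proving that ideal ORE does not exist in the random oracle
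model or in the generic group model.

Their theorem does not cover groups with a \emph{pairing}, and to our knowledge this case has
remained open. It is of interest for three reasons:
\begin{itemize}
\item[-] ORE is used for range queries on encrypted data. The efficient schemes for large domains
leak more than the order \cite{CLWW16,LW16}, and pairings are already known to reduce this leakage
\cite{CLO18}.
\item[-] Comparison is one of the simplest tasks for two-input functional encryption. Pairings
solve the neighbouring task of testing whether two encrypted vectors are orthogonal \cite{KLM18}.
\item[-] A pairing multiplies a hidden value from one ciphertext by a hidden value from the other.
A plain group has no such operation, and it is what makes the constructions of higher degree work.
\end{itemize}
We show that pairings are not enough, and neither is any other constant degree. Definitions are in
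Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
In the generic bilinear group model with superpolynomial prime order, every ORE scheme of polynomial
size for a superpolynomial message space is broken, with inverse-polynomial advantage, by an
adversary that uses polynomially many ciphertexts and queries. The same holds for generic
multilinear groups of every constant degree.
\end{theorem}

As is usual for separations in idealized models, the adversary is limited in its queries and not in
its running time. We use Shoup's model \cite{Sho97}, in which group elements are bit strings. A
scheme may therefore hash or encrypt group elements, use them as keys, and (when labels are short)
sample elements whose discrete logarithms nobody knows. See \cite{Zha22} for why these abilities
matter in impossibility results. Theorem~\ref{thm:main} is a special case of the following bound.

\begin{theorem}\label{thm:quant}
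There is an absolute constant $C$ with the following property. If $N,p,T\ge s^{C\kappa}$, then no
ORE scheme of size $s$ for $[N]$, in generic groups of degree $\kappa$ and order $p$, is $T$-secure.
\end{theorem}

Equivalently, the degree must be $\Omega(\log\min\{N,p,T\}/\log s)$. For example, a scheme of size
$\mathrm{poly}(\lambda)$ with $N,p\ge 2^{\lambda}$ and security $T=2^{\lambda^{\varepsilon}}$,
where $0<\varepsilon\le1$, needs degree $\Omega(\lambda^{\varepsilon}/\log\lambda)$. The bound also
restricts which predicates can be evaluated on two ciphertexts.

\begin{theorem}[Informal]\label{thm:fe}
If a predicate has a secure two-input functional encryption scheme of polynomial size in generic
groups of constant degree, then its \textsc{Greater-Than} subproblems have polynomial size.
\end{theorem}

Section~\ref{sec:invariance} shows that security makes ciphertexts nearly permutation-invariant.
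Section~\ref{sec:predict} builds a predictor for the comparison algorithm.
Section~\ref{sec:main} combines the two and proves the theorems, and Section~\ref{sec:discussion}
lists open problems.

\subsection{Preliminaries: Generic Groups and Order-Revealing Encryption}\label{sec:prelim}

\subsubsection{Generic Multilinear Groups}

Fix a prime $p$ and a label length $\ell$ with $2^\ell\ge p$. Fix also a finite nonempty set
$\Lambda\subseteq\bN^r\setminus\{0\}$ of \emph{levels} that contains every nonzero vector lying
coordinatewise below one of its members. The \emph{degree} $\kappa$ is the largest coordinate sum of
a level. A plain group is $\Lambda=\{1\}$, a symmetric pairing is $\Lambda=\{1,2\}$, and an
asymmetric pairing is $\Lambda=\{(1,0),(0,1),(1,1)\}$.

\begin{definition}[Generic Groups]
The oracle consists of independent uniformly random injections $\sigma_i:\bF_p\to\zo^\ell$ for
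$i\in\Lambda$, and an independent random function $\rho:\zo^*\to\zo$. A \emph{handle} of level
$i\in\Lambda$ is a pair $h=(i,z)$ with $z\in\zo^\ell$. It is \emph{valid} if $z$ is in the image of
$\sigma_i$, and then $\dlog h=\sigma_i^{-1}(z)$. Its \emph{status} is whether it is valid. We also
regard each input $z$ of $\rho$ as a handle $(0,z)$, which is never valid and has status $\rho(z)$.

The query $\Chk(h)$ returns the status of $h$. The other queries are called \emph{gates}. Each gate
has a level and a \emph{formal result}, which is a polynomial over $\bF_p$ in variables $X_h$ indexed
by handles:
\begin{itemize}
\item $\Const(i,\alpha)$ has level $i\in\Lambda$ and formal result $\alpha$;
\item $\Add(h,h',\alpha,\beta)$, for valid $h,h'$ of level $i$, has level $i$ and formal result
$\alpha X_h+\beta X_{h'}$;
\item $\Mult(h,h')$, for valid $h,h'$ of levels $i,i'$ with $i+i'\in\Lambda$, has level $i+i'$ and
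formal result $X_hX_{h'}$.
\end{itemize}
The answer to a gate is the valid handle of its level whose logarithm is the value of the formal
result at the \emph{true point} $X_h=\dlog h$.
\end{definition}

We assume that an execution gives a handle to a gate only after seeing that it is valid, either as
the answer to a gate or through $\Chk$. Inserting $\Chk$ queries to ensure this at most triples the
number of queries, which affects only the constant $C$. Each query then introduces at most one new
handle.

The \emph{transcript} of an execution is its sequence of queries and answers. The \emph{table} of a
set of executions lists the handles that occur in them, with their statuses and the logarithms of
the valid ones. If a gate has formal result $f$ and answer $h$, its \emph{gate relation} is the
polynomial $X_h-f$, which vanishes at the true point.

\subsubsection{Order-Revealing Encryption}

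\begin{definition}[ORE]
An \emph{ORE scheme} for $[N]$ consists of three randomized oracle algorithms. $\Gen$ outputs a
secret key $\sk$ and public parameters $\pp$, the algorithm $\Enc(\sk,x)$ outputs a ciphertext
$c_x$, and $\Comp(\pp,c,c')$ outputs a bit. For all distinct $x,y\in[N]$ we require
\[
  \Pr[\Comp(\pp,c_x,c_y)=1]\ \ge\ 2/3 \ \text{ if } x<y,
  \qquad
  \Pr[\Comp(\pp,c_x,c_y)=1]\ \le\ 1/3 \ \text{ if } x>y,
\]
where the probability is over the oracle and all coins. The scheme has \emph{size} $s\ge2$ if each
algorithm makes at most $s$ queries, and $\pp$, the ciphertexts, the labels, and each of these
queries and their answers have at most $s$ bits.
\end{definition}

There is no limit on running time or on the length of $\sk$. We need only a weak form of ideal
security, in which the messages are distinct and are chosen in advance.

\begin{definition}[Security]
A scheme is \emph{$T$-secure} if, for all $n\le T$ and all sequences $x_1<\dots<x_n$ and
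$y_1<\dots<y_n$ in $[N]$, no algorithm making at most $T$ queries distinguishes
$(\pp,c_{x_1},\dots,c_{x_n})$ from $(\pp,c_{y_1},\dots,c_{y_n})$ with advantage more than $1/T$.
\end{definition}

Since time is unbounded, this means that the output of any such algorithm, of any length, has
distributions within distance $1/T$ in the two cases. Throughout, \emph{distance} is total variation
distance.

\subsection{Proof Overview and Comparison to Prior Work}

\subsubsection{Prior Techniques}

Zhandry and Zhang \cite{ZZ18} prove that information-theoretic ORE is impossible, and reduce their
idealized models to that case by removing the oracle from $\Comp$. Removing an oracle typically
means learning its likely queries, as in \cite{IR89}, or the linear relations among hidden
logarithms. Linearizing relations of constant degree in this way rules out virtual black-box
obfuscation in models of constant degree \cite{PS16,MMN16}. There the learner has a single program
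and can run it on inputs of its choice. Here the relations involve the hidden values of \emph{two}
ciphertexts, and the adversary cannot produce ciphertexts itself. We use the same learning tools,
but we put them inside a predictor that knows secrets and exists only in the analysis.

The principle behind our proof is that an order-invariant family is permutation-invariant when the
tests applied to it cannot encode a long order. In model theory, this is the fact that indiscernible
sequences in stable theories are indiscernible sets \cite{She90}. Fang, Hambardzumyan, Harms, and
Hatami \cite{FHHH24} use a version of it for communication oracles, where Ramsey's theorem supplies
the order-invariance. For us, order-invariance is the definition of security. The difficulty is that
all bounds must be polynomial, while $\Comp$ is adaptive and can read and hash labels.

\subsubsection{Proof Overview}

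Call the first input of $\Comp$ a \emph{row} and the second a \emph{column}. Fix a set $R$ of
reference rows. The \emph{probe} of a column is what an adversary sees when it compares the column
with each row of $R$. Security implies that the probes of columns lying between the same two
reference rows are nearly exchangeable. If there are many such columns, they look alike even to an
observer who holds a bounded amount of secret information, such as all the discrete logarithms used
in the rows.

Now take a further row $a$ in this gap, and two columns $b'<a<b$. We build a predictor that knows
the logarithms used in the rows, sees only the probe of a column, and simulates the comparison of
$a$ with that column. It declares two group elements equal exactly when their equality follows from
relations it has already seen. These relations have degree at most $\kappa$ in the at most $s$
hidden logarithms of the column, so there is room for only $(s+1)^\kappa$ independent ones. We
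deduce that, for a typical $a$, the rows to the left of $a$ teach the predictor what it needs for
$b$, and the rows to the right teach it what it needs for $b'$. The predictor never asserts a false
relation, so it can use both sides at once. It then outputs $1$ on the probe of $b$ and $0$ on the
probe of $b'$, although these probes look alike. This is a contradiction.

Labels add two complications. First, the encryption of a column may have prepared a label that only
a few nearby rows can reach. We handle this with a second use of exchangeability, this time for the
rows. Second, $\Comp$ may sample elements with unknown logarithms, which creates too many variables
for the dimension count. We eliminate these variables by testing the partial derivatives of each
relation.

\section{Permutation Invariance of Ciphertexts}\label{sec:invariance}

\begin{definition}[Exchangeability]
A tuple $(Z;U_1,\dots,U_k)$ of random variables is \emph{$\eta$-exchangeable} if its distribution is
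within distance $\eta$ of one that is invariant under permutations of $U_1,\dots,U_k$. We omit $Z$
when it is constant.
\end{definition}

Let $F\subseteq[N]$. Messages $x_1<\dots<x_k$ \emph{lie in one gap of $F$} if the interval
$[x_1,x_k]$ contains no element of $F$. Encrypt these messages and those of $F$. Let an oracle
algorithm compute $Z$ from $\pp$ and the ciphertexts of $F$. Let a second oracle algorithm, the same
for every $i$, compute $U_i$ from $\pp$, the ciphertexts of $F$, and $c_{x_i}$. All executions use
independent coins.

\begin{lemma}\label{lem:invariance}
Let $L\ge10$ be an integer, and suppose that $N\ge L^8$ and the scheme is $L^8$-secure. Suppose that
$|F|,k\le L$, that both algorithms make at most $L$ queries, and that the second has at most $2^L$
possible outputs. If $x_1<\dots<x_k$ lie in one gap of $F$, then $(Z;U_1,\dots,U_k)$ is
$(1/L)$-exchangeable.
\end{lemma}

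This is a finite, approximate form of Ryll-Nardzewski's theorem \cite{RN57}. The proof is the
standard entropy argument for de Finetti theorems and correlation rounding; see \cite{RT12,BGK23}.

\subsection{Proof of Lemma~\ref{lem:invariance}}

Put $\varepsilon=L^{-8}$, $t=L^6$, and $n=t+k$. Consider a new experiment on the messages
$1,\dots,|F|+n$, in which $n$ consecutive messages occupy the gap and the others play the role of
$F$. It produces variables $Z',V_1,\dots,V_n$, using at most $L^8$ messages and $L^8$ queries.
Security has two consequences:
\begin{enumerate}
\item For any two increasing index sequences of the same length, the distributions of the
corresponding tuples $(Z',V_{i_1},V_{i_2},\dots)$ are within distance $\varepsilon$.
\item For $0\le j\le t$, the distribution of $(Z,U_1,\dots,U_k)$ is within distance $\varepsilon$ of
that of $(Z',V_{j+1},\dots,V_{j+k})$.
\end{enumerate}

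We need a continuity bound for entropy. Suppose $(W,V)$ and $(W',V')$ have distributions within
distance $\varepsilon$, and $V,V'$ take values in a set of size $2^L$. Couple the pairs so that the
event $E$ that they differ has probability at most $\varepsilon$. The indicator of $E$ has entropy at
most $2\sqrt\varepsilon$, so
\[
  H(V\mid W)\ \le\ 2\sqrt\varepsilon+\varepsilon L+\Pr[\neg E]\,H(V'\mid W',\neg E)
  \ \le\ \delta+H(V'\mid W'),
  \qquad\text{where } \delta=2\sqrt\varepsilon+\varepsilon L .
\]

Write $W_j=(Z',V_1,\dots,V_j)$ and $\eta_j=H(V_{j+1}\mid W_j)\in[0,L]$. By (1), the continuity
bound, and the chain rule,
\[
  K_j:=\sum_{i=1}^kH(V_{j+i}\mid W_j)-H(V_{j+1},\dots,V_{j+k}\mid W_j)
  \ \le\ k\delta+\sum_{i=1}^k(\eta_j-\eta_{j+i-1}).
\]
For each $i$, the sum of $\eta_j-\eta_{j+i-1}$ over $0\le j<t$ telescopes to at most $kL$. Hence some
$j<t$ has $K_j\le k\delta+k^2L/t\le4L^{-3}$.

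The quantity $K_j$ is the relative entropy of the distribution of $(W_j,V_{j+1},\dots,V_{j+k})$ from
the one in which the $k$ variables are drawn independently given $W_j$, each from its own
conditional distribution. By Pinsker's inequality, these two distributions are within distance
$2L^{-3/2}$. By (1), replacing each of the $k$ conditional distributions with that of $V_{j+1}$ costs
at most $k\varepsilon$ in total, and the result is invariant under permutations of the $k$
variables. Discard $V_1,\dots,V_j$ and apply (2). The total distance is at most
$2L^{-3/2}+(k+1)\varepsilon\le1/L$. \qed

\subsection{Two Consequences of Exchangeability}

The first consequence tolerates side information that may depend on the whole tuple in any way.

\begin{lemma}\label{lem:side}
Let $(U_1,\dots,U_{2k})$ be $\eta$-exchangeable. Let $S$ be any random variable on the same
probability space with at most $2^m$ values, where $k\ge10^5(m+10)$. Then for every function
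$\varphi$ with values in $[0,1]$,
\[
  \Bigl|\frac1k\sum_{i=1}^k\E\,\varphi(S,U_i)-\frac1k\sum_{i=1}^k\E\,\varphi(S,U_{k+i})\Bigr|
  \ \le\ \eta+\frac1{100}.
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be the maximum, over the values $z$ of $S$, of
$|\frac1k\sum_i(\varphi(z,U_i)-\varphi(z,U_{k+i}))|$. The left side is at most $\E\Delta$, and
$\Delta\in[0,1]$ depends only on the $U_i$. It therefore suffices to show $\E\Delta\le1/100$ under a
permutation-invariant distribution. Such a distribution is unchanged if we swap each pair
$U_i,U_{k+i}$ independently with probability $1/2$, and this gives the summands independent random
signs. By Hoeffding's inequality and a union bound over $z$, we get
$\Pr[\Delta>1/200]\le2^{m+1}e^{-k/80000}<1/200$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $(Z;U_1,\dots,U_{n+n'})$ be an $\eta$-exchangeable tuple of sets with $|Z|\le s$. Call $n$ fixed
indices \emph{near} and the other $n'$ \emph{far}. The probability that some element of $Z$ lies in a
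near set but in no far set is at most $\eta+sn/(n+n')$.
\end{lemma}
\begin{proof}
Under a permutation-invariant distribution, we may choose the near indices uniformly at random
after fixing the sets. For each element of $Z$ that lies in some $U_i$, fix one such $i$. This index
is near with probability $n/(n+n')$.
\end{proof}

\section{Predicting a Comparison}\label{sec:predict}

Nothing in this section uses security or the order of the messages. Fix a set $\cR$ of $M\ge2$
messages, the \emph{rows}, and another message $b$, the \emph{column}. Sample the oracle, run $\Gen$,
and encrypt each of these messages once. For each $a\in\cR$, run $\Comp(\pp,c_a,c_b)$ with
independent coins, and let $\tau_{a,b}$ be its transcript. At most $u=(2M+2)s$ handles occur in all
of these executions. We assume that
\begin{equation}\label{eq:gamma}
  \gamma:=3\kappa u^2M^2/p\ \le\ 1/100 .
\end{equation}
In particular $p>\kappa$ and $p\ge2u$.

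The \emph{side information} $S$ consists of $\pp$, the ciphertexts of all rows, and the table of
$\Gen$ and the row encryptions. We say that the handles of this table are \emph{in $S$}. A handle is
\emph{private} if it occurs in the encryption of $b$ and is not in $S$. There are at most $s$ private
handles.

We will use the usual lazy sampling of the oracle. Suppose we have conditioned on a table with at
most $u$ handles, in which level $i$ has $v'$ handles, $v$ of them valid. A new handle of level $i$
is valid with probability $(p-v)/(2^\ell-v')$, and its logarithm is then uniform among the unused
ones. This probability differs from $p/2^\ell$ by at most $u/(2^\ell-u)\le2u/p$. A new logarithm
receives a label that is uniform among those not in the table. A new input of $\rho$ receives a
uniform bit.

\subsection{Setup: Audits and Probes}

For distinct rows $a',a$, consider the concatenated transcript $\tau_{a',b}\tau_{a,b}$. A
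\emph{source} is a valid handle whose first occurrence in it is in a $\Chk$ query. We assign a
\emph{term} to each source and each gate, in order. The term of a source $h$ is $X_h$. The term of a
gate is its formal result with each variable $X_h$ replaced by $e(h)$, where $e(h)$ is the term of
the source or gate at which $h$ first occurred. The \emph{handle} of a term is the source, or the
answer to the gate, and its \emph{level} is the level of that handle. Two facts follow by induction
along the transcript:
\begin{enumerate}
\item[(T1)] Each term is a polynomial in the variables of the at most $2s$ sources. In each
monomial, the levels of the variables (with multiplicity) sum to at most the level of the term. In
particular, the degree is at most $\kappa$.
\item[(T2)] Modulo the relations of the gates before a given gate, the term of that gate equals its
formal result, and $e(h)$ equals $X_h$ for each valid handle $h$ that occurred before it.
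\end{enumerate}

\begin{definition}[Audit]
Take every term of $\tau_{a',b}\tau_{a,b}$ and every difference of two terms of the same level, and
form all their partial derivatives of order at most $\kappa$. The \emph{audit} of $(a',a)$ records
which of these polynomials vanish at the true point.
\end{definition}

An audit has $s^{O(\kappa)}$ bits, and it can be computed from the two transcripts with
$s^{O(\kappa)}$ queries. Indeed, suppose the polynomial comes from terms of level $i$. By (T1), each
nonconstant monomial can be computed by $\Mult$ gates at some level $j\le i$, and moved to level $i$
by multiplying with $\Const(i-j,1)$ if $j\ne i$. We add up the monomials at level $i$ and compare
the result with $\Const(i,0)$.

\begin{definition}[Probe]
For $R\subseteq\cR$, the \emph{probe} $\Pi_b(R)$ consists of $c_b$, the transcripts $\tau_{a,b}$ for
$a\in R$, and the audits of all ordered pairs of distinct rows of $R$. The ideal $I_b(R)$ is
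generated by
\begin{itemize}
\item $X_h-\dlog h$, for the valid handles $h$ in $S$;
\item the gate relations of $\tau_{a,b}$, for $a\in R$; and
\item the polynomials recorded as vanishing by the audits in $\Pi_b(R)$.
\end{itemize}
\end{definition}

The ideal $I_b(R)$ is determined by $S$ and $\Pi_b(R)$, it grows with $R$, and it vanishes at the
true point.

Let $a\in\cR\setminus R$. At a given moment in $\tau_{a,b}$, a handle is \emph{known} relative to $R$
if it is in $S$, or occurs in $\tau_{a',b}$ for some $a'\in R$, or has occurred earlier in
$\tau_{a,b}$. The \emph{current ideal} $J$ is generated by $I_b(R)$ and the relations of the earlier
gates of $\tau_{a,b}$. It too vanishes at the true point. The predictor can fail in two ways:
\begin{itemize}
\item $\Sur(a,b,R)$: some gate of $\tau_{a,b}$, with formal result $f$, has a known answer $h$, but
$X_h-f\notin J$.
\item $\Miss(a,b,R)$: some private handle occurs in $\tau_{a,b}$ but in no $\tau_{a',b}$ with
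$a'\in R$.
\end{itemize}
Observe that whether $\Sur(a,b,R)$ occurs is a function of $S$ and $\Pi_b(R\cup\{a\})$, and this
function does not depend on $b$.

\subsection{The Predictor}

\begin{lemma}\label{lem:predict}
For each $R\subseteq\cR$ and $a\in\cR\setminus R$, there is a function $\varphi_{a,R}$ with values in
$[0,1]$ such that, for every column $b$,
\[
  \bigl|\E\,\varphi_{a,R}(S,\Pi_b(R))-\Pr[\Comp(\pp,c_a,c_b)=1]\bigr|
  \ \le\ \Pr[\Sur(a,b,R)\text{ or }\Miss(a,b,R)]+\gamma .
\]
\end{lemma}
\begin{proof}
Given $S$ and $\Pi_b(R)$, the predictor runs $\Comp(\pp,c_a,c_b)$ with fresh coins and no oracle. It
keeps track of the known handles and the current ideal $J$, and answers queries as follows.
\begin{itemize}
\item For $\Chk(h)$ with $h$ known, it returns the recorded status. If $h$ is not known, it answers
``valid'' with probability $p/2^\ell$, or returns a uniform bit if $h$ is an input of $\rho$.
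\item For a gate with formal result $f$, it looks for a known valid handle $h$ of the gate's level
with $X_h-f\in J$, and returns the first one. If there is none, it returns a uniformly random handle
of that level.
\end{itemize}
Let $\varphi_{a,R}$ be the probability that the output is $1$. On malformed inputs, or if the
simulated answers become inconsistent, the output is $0$.

Condition on the coins, transcripts, and table of $\Gen$, the encryptions of the rows and of $b$, and
the comparisons with the rows of $R$. These determine $S$ and $\Pi_b(R)$, because audits depend only
on logarithms in the table. Now generate $\tau_{a,b}$ by lazy sampling, using the same coins for
$\Comp$ as the predictor. Suppose the two runs have agreed so far. Note that a handle that is in the
current table but is not known must be private, so its occurrence causes $\Miss(a,b,R)$.

For a $\Chk$ query on a known handle, the two answers agree. For a handle outside the table, they can
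be coupled to agree except with probability $2u/p$.

For a gate, let $\alpha$ be the value of its formal result at the true point. Since $J$ vanishes
there, any known handle that the predictor finds has logarithm $\alpha$, and so it is the correct
answer. If the correct answer is known and the predictor finds nothing, then $\Sur(a,b,R)$ occurs. If
the table has no handle of this level with logarithm $\alpha$, then both runs draw a random label,
and the draws can be coupled to agree except with probability $u/p$.

Thus the runs agree unless the real run has a surprise or a miss, or one of the couplings fails. The
last event has probability at most $2su/p\le\gamma$.
\end{proof}

\subsection{Surprises Are Rare}

A source of $\tau_{a',b}\tau_{a,b}$ is \emph{wild} if it is neither in $S$ nor private. The
\emph{reduction} of a polynomial in the sources is obtained by substituting $\dlog h$ for $X_h$
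whenever $h$ is not wild. The next claim is the standard symbolic simulation of a generic group
\cite{Sho97}.

\begin{claim}\label{claim:generic}
With probability at least $1-\gamma$, the following holds in $\tau_{a',b}\tau_{a,b}$ for all distinct
rows $a',a$. Two terms with the same handle have the same reduction, and a term whose handle $h$ is in
$S$ reduces to the constant $\dlog h$.
\end{claim}
\begin{proof}
Fix $a',a$. Condition on all coins, and on the transcripts and table of $\Gen$ and the encryptions.
The two comparisons then form one deterministic algorithm with at most $2s$ queries.

Consider a symbolic oracle that stores a polynomial for each valid handle, starting with the
constants in the table. It answers $\Chk$ on a handle it has seen with the recorded status, and on a
new input of $\rho$ with a uniform bit. It declares any other new handle $h$ valid with probability
$p/2^\ell$, and in that case stores $X_h$. For a gate, it evaluates the formal result on the stored
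polynomials. If the resulting polynomial is already stored for a handle of that level, it returns
that handle. Otherwise it returns a uniform unused label and stores the polynomial. Under this
oracle, the reduction of each term is the polynomial stored for its handle, so the conclusion of the
claim holds.

Give each new variable an independent uniform value in $\bF_p$, to serve as its logarithm. The
symbolic oracle can be coupled with lazy sampling so that they agree until a validity decision
differs, or until two distinct stored polynomials of one level take the same value. The first event
has probability at most $2s\cdot2u/p$. The symbolic transcript is independent of the values, and
there are at most $u$ stored polynomials, each of degree at most $\kappa$. By the Schwartz--Zippel
lemma, the second event has probability at most $\kappa u^2/p$. The sum is at most $3\kappa u^2/p$,
and a union bound over $(a',a)$ finishes the proof.
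\end{proof}

\begin{lemma}\label{lem:surprise}
Let $\emptyset\ne R_1\subseteq R_2\subseteq\dots\subseteq R_{w+1}\subseteq\cR$. With probability at
least $1-\gamma$, there are at most $D:=(s+1)^\kappa$ indices $j\in[w]$ such that $\Sur(a,b,R_j)$
occurs for some $a\in R_{j+1}\setminus R_j$.
\end{lemma}
\begin{proof}
Assume the conclusion of Claim~\ref{claim:generic}. Let $\mathcal P$ be the vector space of
polynomials of degree at most $\kappa$ in the variables of the valid private handles. Its dimension
is at most $D$. We show that each index $j$ as in the statement satisfies
$\mathcal P\cap I_b(R_j)\subsetneq\mathcal P\cap I_b(R_{j+1})$, which proves the lemma.

Suppose the surprise occurs at a gate of $\tau_{a,b}$ with formal result $f$ and answer $h$, when the
current ideal is $J$. Choose $a'\in R_j$ so that $h$ occurs in $\tau_{a',b}$ if this is possible, and
arbitrarily otherwise. Let $e$ be the term of the gate in $\tau_{a',b}\tau_{a,b}$. If $h$ occurs
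before the gate in this concatenation, put $P=e-e(h)$. Otherwise $h$ is in $S$, since it is known,
and we put $P=e-\dlog h$.

In both cases, (T2) gives $P\equiv f-X_h\pmod J$. Therefore $P\notin J$, and so $P\notin I_b(R_j)$.
On the other hand, $I_b(R_{j+1})$ contains both $J$ and the gate relation $X_h-f$, so
$P\in I_b(R_{j+1})$.

Let $\widetilde P$ be obtained from $P$ by substituting the logarithms of the sources in $S$, so that
$\widetilde P\equiv P\pmod{I_b(R_j)}$. Writing $Y$ for the variables of the wild sources, expand
\[
  \widetilde P=\sum_\mu Q_\mu Y^\mu,\qquad Q_\mu\in\mathcal P .
\]
Since $\widetilde P\notin I_b(R_j)$, some $Q_\mu$ is not in $I_b(R_j)$. It remains to show that every
$Q_\mu$ is in $I_b(R_{j+1})$.

By Claim~\ref{claim:generic}, the reduction of $P$ is zero, which means that every $Q_\mu$ vanishes
at the true point. Hence every derivative $\partial_Y^\mu P$ vanishes there. For
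$0<|\mu|\le\kappa$, this is a derivative of a term or of a difference of two terms of the same level,
so the audit of $(a',a)$ puts it in $I_b(R_{j+1})$. We have already seen that $P\in I_b(R_{j+1})$.
The substitution commutes with $\partial_Y^\mu$, so $\partial_Y^\mu\widetilde P\in I_b(R_{j+1})$ for
all $|\mu|\le\kappa$. Now $\partial_Y^\mu\widetilde P$ equals $\mu!\,Q_\mu$ plus polynomial multiples
of the $Q_\nu$ with $|\nu|>|\mu|$, and $\mu!$ is invertible because $p>\kappa$. Downward induction on
$|\mu|$ gives $Q_\mu\in I_b(R_{j+1})$ for every $\mu$.
\end{proof}

\section{Main Results: Impossibility in Constant Degree}\label{sec:main}

\subsection{Moving a Column}

Fix a scheme of size $s$, and suppose for contradiction that it is $T$-secure, where
$N,p,T\ge s^{C\kappa}$. Set
\[
  D=(s+1)^\kappa,\qquad w=100D,\qquad M=2w^3+w^2 .
\]
With $M$ rows, the side information $S$ can be written with $m=s^{O(\kappa)}$ bits. Put
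$k=10^5(m+10)$. Divide the first $M+(w+1)k$ messages into consecutive intervals, in the order
\[
  A_-,\quad B_0,\ A_1,\ B_1,\ A_2,\ \dots,\ A_w,\ B_w,\quad A_+ .
\]
Here $A_-$ and $A_+$ each consist of $w^3$ \emph{outer} rows, each of $A_1,\dots,A_w$ consists of $w$
\emph{inner} rows, and each \emph{block} $B_j$ consists of $k$ columns. Let $\cR$ be the set of all
$M$ rows. We run the experiment of Section~\ref{sec:predict} for all the columns at once, with one
oracle, one key, and one ciphertext per message.

A probe $\Pi_b(R)$ has $s^{O(\kappa)}$ bits, and it can be computed from $\pp$, $c_b$, and the
ciphertexts of $R$ with $s^{O(\kappa)}$ queries. Choose an integer $L=s^{O(\kappa)}$ that exceeds
these two bounds and also $M$, $2k$, and $1000$. All the implied constants are absolute. We may
therefore fix $C$ so large that the intervals fit in $[N]$, that $N,T\ge L^8$, and that
\eqref{eq:gamma} holds. Write $\theta=1/L+1/100\le0.011$.

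\begin{claim}\label{claim:move}
Let $R\subseteq\cR$, and let $B,B'$ be two blocks whose union lies in one gap of $R$. Choose $b\in B$
and $b'\in B'$ uniformly at random. For every function $\varphi$ with values in $[0,1]$,
\[
  \bigl|\E\,\varphi(S,\Pi_b(R))-\E\,\varphi(S,\Pi_{b'}(R))\bigr|\ \le\ \theta .
\]
\end{claim}
\begin{proof}
This is trivial if $B=B'$. Otherwise, Lemma~\ref{lem:invariance} with $F=R$ shows that the $2k$
probes of the columns in $B\cup B'$ are $(1/L)$-exchangeable. Apply Lemma~\ref{lem:side}.
\end{proof}

\subsection{The Predictor Succeeds on Both Sides}

\begin{lemma}\label{lem:both}
Choose $j\in[w]$ and then $a\in A_j$ uniformly at random, and let $R=\cR\setminus A_j$. If $b$ is
uniform in $B_j$, then
\[
  \Pr[\Sur(a,b,R)\text{ or }\Miss(a,b,R)]\ \le\ 0.063 .
\]
The same bound holds if $b$ is uniform in $B_{j-1}$.
\end{lemma}
\begin{proof}
First let $b$ be uniform in $B_j$. Define $R_j=\cR\setminus(A_j\cup\dots\cup A_w)$ for $j\in[w]$, and
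$R_{w+1}=\cR$. Then $R_j\subseteq R$, and $R_j$ contains all the outer rows. Consider three events:
\begin{itemize}
\item[$E_1$:] Some private handle of $b$ occurs in $\tau_{a,b}$, but in no $\tau_{a',b}$ with
$a'\in A_j\setminus\{a\}$.
\item[$E_2$:] Some handle of $\tau_{a,b}$ occurs in $\tau_{a',b}$ for an inner row $a'\ne a$, but in
no $\tau_{a',b}$ for an outer row $a'$.
\item[$E_3$:] $\Sur(a,b,R_j)$ occurs.
\end{itemize}

Suppose none of them occurs. Each private handle in $\tau_{a,b}$ then occurs for another row of
$A_j$, and hence for an outer row. The outer rows are in $R$, so there is no miss. Next, consider a
gate of $\tau_{a,b}$ whose answer $h$ is known relative to $R$. If $h$ were not known relative to
$R_j$, it would occur for a row of $R\setminus R_j$, which is inner, and for no outer row. That is
the event $E_2$. So $h$ is known relative to $R_j$. Since $E_3$ does not occur, the gate relation
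lies in the current ideal for $R_j$, which is contained in the current ideal for $R$. So there is no
surprise. It remains to bound the probabilities of the three events.

\emph{The event $E_1$.} Fix $j$, $b$, and the outcome of the experiment. Each of the at most $s$
private handles causes $E_1$ for at most one of the $w$ choices of $a$. Thus $\Pr[E_1]\le s/w$.

\emph{The event $E_2$.} Fix $j,a,b$, and let $U_{a'}$ be the set of handles in $\tau_{a',b}$. Fix one
side of $b$, and let $G$ be the set of rows other than $a$ on that side. We claim that
$(U_a;(U_{a'})_{a'\in G})$ is $(1/L)$-exchangeable. If $a$ is on this side, apply
Lemma~\ref{lem:invariance} to the messages $G\cup\{a\}$ with $F=\{b\}$, and keep only the
permutations that fix $a$. If $a$ is on the other side, apply it to $G$ with $F=\{a,b\}$ and $Z=U_a$.
Now use Lemma~\ref{lem:rare}, taking the at most $w^2$ inner rows of $G$ as near and its $w^3$ outer
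rows as far. Summing over the two sides gives $\Pr[E_2]\le2(s/w+1/L)$.

\emph{The event $E_3$.} Let $b^*$ be uniform in $B_w$, independently of $j$ and $a$. Since
$A_j=R_{j+1}\setminus R_j$, Lemma~\ref{lem:surprise} gives
\[
  \Pr[\Sur(a,b^*,R_j)]\ \le\ D/w+\gamma .
\]
For fixed $j$ and $a$, the indicator of $\Sur(a,b,R_j)$ is a function of $S$ and
$\Pi_b(R_j\cup\{a\})$. The blocks $B_j$ and $B_w$ lie in one gap of $R_j\cup\{a\}$, namely the gap
between $a$ and $A_+$. Claim~\ref{claim:move} now gives $\Pr[E_3]\le D/w+\gamma+\theta$.

Since $s\le D$, the three probabilities sum to at most $4/100+2/L+\gamma+\theta\le0.063$.

For $b$ uniform in $B_{j-1}$, use the sets $\cR\setminus(A_1\cup\dots\cup A_j)$ in place of $R_j$.
They increase as $j$ decreases. Choose $b^*$ from $B_0$, which lies with $B_{j-1}$ in the gap between
$A_-$ and $a$. The rest of the argument is unchanged.
\end{proof}

\subsection{No Ideal Order-Revealing Encryption}

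\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Choose $j$, $a$, and $R$ as in Lemma~\ref{lem:both}. Let $b$ be uniform in $B_j$ and $b'$ uniform in
$B_{j-1}$, so that $b'<a<b$. By correctness and Lemmas~\ref{lem:predict} and~\ref{lem:both},
\[
  \E\,\varphi_{a,R}(S,\Pi_b(R))\ \ge\ \tfrac23-0.073,
  \qquad
  \E\,\varphi_{a,R}(S,\Pi_{b'}(R))\ \le\ \tfrac13+0.073 .
\]
These expectations differ by more than $0.18$. But for every fixed $j$ and $a$, the blocks $B_{j-1}$
and $B_j$ lie in one gap of $R=\cR\setminus A_j$. By Claim~\ref{claim:move}, the expectations differ
by at most $\theta\le0.011$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s$ is polynomial in the security parameter and $\kappa$ is constant, then $T=s^{C\kappa}$ is
polynomial. For all large values of the security parameter we have $N,p\ge T$, so
Theorem~\ref{thm:quant} gives an adversary with at most $T$ ciphertexts, at most $T$ queries, and
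advantage more than $1/T$.
\end{proof}

\subsection{Two-Input Functional Encryption}

A \emph{two-input functional encryption scheme} for a predicate $f:\mathcal X\times\mathcal Y\to\zo$
has a key generator, secret-key encryption algorithms $\Enc_1$ and $\Enc_2$ for the two inputs, and a
public algorithm that computes $f(x,y)$ from $\pp$, $\Enc_1(\sk,x)$, and $\Enc_2(\sk,y)$ with
probability at least $2/3$. The single function key is part of $\pp$, and size is defined as for
ORE. The scheme is \emph{$T$-secure} if, given $\pp$, no $T$-query algorithm has advantage more than
$1/T$ in distinguishing encryptions of $(x_i,y_i)_{i\le n}$ from encryptions of
$(x'_i,y'_i)_{i\le n}$, whenever $n\le T$ and $f(x_i,y_j)=f(x'_i,y'_j)$ for all $i,j$.

A \emph{\textsc{Greater-Than} subproblem} of size $N$ consists of $x_1,\dots,x_N\in\mathcal X$ and
$y_1,\dots,y_N\in\mathcal Y$ such that $f(x_i,y_j)=1$ if and only if $i<j$.

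\begin{corollary}[Formal version of Theorem~\ref{thm:fe}]
Suppose $f$ has a $T$-secure scheme of size $s$ in generic groups of degree $\kappa$ and order $p$,
where $p,T\ge(2s)^{C\kappa}$. Then every \textsc{Greater-Than} subproblem of $f$ has size less than
$(2s)^{C\kappa}$.
\end{corollary}
\begin{proof}
Given a subproblem of size $N$, encrypt $i\in[N]$ as $(\Enc_1(\sk,x_i),\Enc_2(\sk,y_i))$. To compare
two ciphertexts, evaluate $f$ on the first half of the first and the second half of the second. This
is an ORE scheme of size $2s$. All increasing sequences of the same length give the same values of
$f$, so it is $T$-secure. Apply Theorem~\ref{thm:quant}.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

Our theorems concern schemes whose security comes from the generic groups and the random oracle
alone. They are consistent with constructions through obfuscation, which can be based on pairings
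together with further computational assumptions \cite{JLS21}. We have also assumed, as is standard
for ORE, that encryption keeps no state.

The advantage of our adversary is only inverse-polynomial. This refutes the usual definition of
security, but leaves room for a weaker one.

\begin{question}
Can every ORE scheme of polynomial size for a superpolynomial message space, in generic bilinear
groups, be broken with constant advantage and polynomially many queries?
\end{question}

We made no attempt to optimize $C$. Its true value determines how much a pairing helps on domains of
polynomial size.

\begin{question}
What is the smallest size of an ideal ORE scheme for $[N]$ in generic bilinear groups? By
Theorem~\ref{thm:quant}, it is $N^{\Omega(1)}$ when $p,T\ge N$.
\end{question}

Finally, one may ask whether order is the only obstruction. Orthogonality in dimension $d$ has no
\textsc{Greater-Than} subproblem of size more than $d+1$, and it can be tested with pairings
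\cite{KLM18}.

\begin{question}
Which predicates without large \textsc{Greater-Than} subproblems have two-input functional
encryption in generic bilinear groups?
\end{question}

\end{document}
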